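\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\reals}{\mathbb{R}}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\bgamma}{{\bm{\gamma}}}
\newcommand{\bsigma}{{\bm{\sigma}}}
\newcommand{\bEta}{{\bm{\eta}}}
\newcommand{\bomega}{{\bm{\omega}}}
\newcommand{\bxi}{{\bm{\xi}}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
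\newcommand{\bz}{\bm{z}}
\newcommand{\bR}{{\bm{R}}}
\newcommand{\bS}{{\bm{S}}}
\newcommand{\bT}{{\bm{T}}}
\newcommand{\bU}{{\bm{U}}}
\newcommand{\bX}{{\bm{X}}}
\newcommand{\bY}{{\bm{Y}}}
\newcommand{\bZ}{{\bm{Z}}}

\title{Multivariate generalized Pareto representations\\ from a moment identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multivariate peaks over thresholds models are built from a theorem of Rootz\'en, Segers and Wadsworth, which represents every generalized Pareto distribution on the real scale, on a standard exponential scale, and in spectral form. Existing proofs rest on the exponent measure and the spectral representation of max-stable laws. This paper gives a short proof which assumes neither. A max-stable vector on the Gumbel scale just fails to have the exponential moment which would let it generate its own generalized Pareto distribution. After multiplication by $p<1$ the moment is finite and explicit, and letting $p$ tend to one produces the spectral vector. The argument covers all shape parameters and all dependence structures, including those with mass on the lower boundary. The point process limit for extreme episodes and the density formulas follow as corollaries.

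\medskip\noindent
\textbf{Keywords:} extreme values, multivariate generalized Pareto distribution, spectral representation, fractional moments.

\noindent
\textbf{Mathematics Subject Classification:} 60G70, 62E10, 62G32.
\end{abstract}

\section{Introduction}

Peaks over thresholds modelling bases inference about extremes on those observations which exceed a high level. With several variables, say water levels at a number of sites, an observation is retained when at least one of its components is high. The limit laws of the resulting excess vectors are the multivariate generalized Pareto (GP) distributions \citep{rt2006}. They are defined by a formula involving a generalized extreme value (GEV) distribution, and this formula does not show how to construct or simulate them.

\citet[Section~4]{rsw2018a} supplied the constructions. Their representation theorem says that each of three recipes, labelled $(R)$, $(U)$ and $(S)$, yields exactly the GP distributions with positive scale parameters. The substantial part is that \emph{every} GP distribution is obtained: from a max-stable distribution function alone, one has to produce a random vector which generates it.

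The purpose of this paper is to prove that theorem from the definition of max-stability, by as short a route as possible. There are three steps:
\begin{enumerate}
\item[(i)] to write the GEV vector as a transform of a vector $\bY$ with Gumbel margins and distribution function $e^{-V}$;
\item[(ii)] to let $p\uparrow1$ in the one-dimensional identity $\Exp[e^{p\max_j(Y_j-z_j)}]=\Gamma(1-p)V(\bz)^p$; and
\item[(iii)] to insert the result in the three recipes.
\end{enumerate}

The simplification lies in step (ii). The original proof obtains $(R)$ and $(U)$ from the Poisson series for max-stable laws \citep{dehaan1984,penrose1992}, and obtains $(S)$ separately, from threshold stability and the characterization of Pareto processes in \citet{fdh2014}. The closest earlier work, and the shortest derivation known to us, is \citet[Section~4]{rsw2018b}. It avoids point processes, but takes as given that $V$ is the expectation of a maximum. That is the theorem of \citet{dhr1977} and \citet{pickands1981}, and it contains the difficulty. Its usual proof passes from max-stability to max-infinite divisibility, constructs an infinite exponent measure, shows that this measure is homogeneous, and factorizes it in polar coordinates \citep[Propositions~5.8 and~5.11]{resnick1987}; see \citet{ressel2013} for an analytic approach. Step (ii) replaces this chain by a gamma integral and one convergent subsequence of probability measures on a compact set.

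The idea of letting the order of a moment increase to the index of stability is borrowed from the theory of sum-stable laws, where it gives the spectral measure of a symmetric stable vector \citep[Chapter~5]{lt1991}. We are not aware of an earlier use of it to prove the representations considered here. The other ingredients are known. The distribution of weighted maxima of a max-stable vector goes back to \citet{dehaan1978}. For independent components, the moment identity is the usual way to generate the logistic model \citep{deo2016}, and power transformations of general dependence functions are studied in \citet{hhms2026}. The reweighting in \eqref{eq:Qp} is a standard way to normalize a generator \citep{molchanov2008,segers2012}. The easy half of Proposition~\ref{prop:gen} is a variant of \citet[Lemma~3.1]{segers2012}, and the computations in step (iii) are in substance those of \citet{rsw2018b}. All of these are proved below where they are needed.

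Sections~\ref{sec:background}, \ref{sec:gen} and~\ref{sec:rep} carry out the three steps, and together contain the whole proof. Section~\ref{sec:cons} deduces the point process limit and the densities, and Section~\ref{sec:concl} concludes.

\section{Multivariate generalized Pareto distributions}
\label{sec:background}

This section recalls the definitions and moves them to a standard scale.

Vectors are in bold and have $d$ components. Arithmetic, inequalities, $\wedge$ and $\vee$ act on each component, a scalar stands for a constant vector where needed, and $\max\bz=\max_j z_j$. The cumulative distribution function (cdf) of $\bY$ is $F_\bY$, and $\bar F=1-F$. The letter $E$ denotes a standard exponential variable, independent of all other variables.

Fix $\bsigma\in(0,\infty)^d$ and $\bgamma\in\reals^d$, and put
\[
  \varphi(\bz)=\bsigma\,\frac{e^{\bgamma\bz}-1}{\bgamma},
  \qquad \bEta=\varphi(-\infty),\qquad \bomega=\varphi(\infty),
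\]
where $\varphi_j(z)=\sigma_jz$ if $\gamma_j=0$. The map $\varphi$ is increasing in each component and fixes $\bzero$, so that $\varphi(\bz\wedge\bzero)=\varphi(\bz)\wedge\bzero$. It is a homeomorphism of $[-\infty,\infty)^d$ onto $B=\prod_j[\eta_j,\omega_j)$, and maps $\reals^d$ onto $D=\prod_j(\eta_j,\omega_j)=\{\bx:\bsigma+\bgamma\bx>\bzero\}$.

\subsection{Background: generalized extreme value distributions}

A GEV cdf is a cdf $G$ on $\reals^d$ with margins
\begin{equation}\label{eq:margins}
  G_j(x)=\exp\Bigl\{-\bigl(1+\gamma_j\tfrac{x-\mu_j}{\alpha_j}\bigr)^{-1/\gamma_j}\Bigr\},
  \qquad \alpha_j+\gamma_j(x-\mu_j)>0,
\end{equation}
which is max-stable: for each integer $n\ge1$ there are $\ba_n>\bzero$ and $\bb_n$ with $G(\ba_n\bx+\bb_n)^n\equiv G(\bx)$. Here $\alpha_j>0$, and the case $\gamma_j=0$ is read as a limit. We say that $G$ has parameters $(\bsigma,\bgamma)$ if $\sigma_j=\alpha_j-\gamma_j\mu_j$ for all $j$. Substitution then gives
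\begin{equation}\label{eq:gumbel}
  G_j(\varphi_j(z))=\exp(-\tau_je^{-z}),\qquad z\in\reals,
\end{equation}
for some $\tau_j\in(0,\infty)$. Conversely, \eqref{eq:gumbel} is \eqref{eq:margins} with $\mu_j=\varphi_j(\log\tau_j)$ and $\alpha_j=\sigma_j\tau_j^{\gamma_j}$, and these satisfy $\alpha_j-\gamma_j\mu_j=\sigma_j$.

Call $V:\reals^d\to(0,\infty)$ an \emph{exponent function} if $e^{-V}$ is the cdf of a random vector $\bY$ in $\reals^d$ and
\begin{equation}\label{eq:hom}
  V(\bz+u)=e^{-u}V(\bz),\qquad \bz\in\reals^d,\ u\in\reals.
\end{equation}
The margins of $\bY$ then satisfy $F_{Y_j}(u)=F_{Y_j}(0)^{e^{-u}}$, so they have the form on the right of \eqref{eq:gumbel}. In particular they are continuous, and hence so is $V$.

\begin{lemma}\label{lem:scale}
The GEV distributions with parameters $(\bsigma,\bgamma)$ are the laws of the vectors $\varphi(\bY)$, where $\bY$ has cdf $e^{-V}$ and $V$ is an exponent function.
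\end{lemma}

\begin{proof}
Such a law satisfies \eqref{eq:gumbel}. It is max-stable by \eqref{eq:hom}, since $\varphi(\bz+\log n)=n^\bgamma\varphi(\bz)+\varphi(\log n)$.

Conversely, by \eqref{eq:gumbel}, a GEV distribution $G$ is the law of $\varphi(\bY)$ for a vector $\bY$ in $\reals^d$ with continuous cdf. Each $G_j$ takes every value in $(0,1)$ only once, so the margins of the max-stability relation force $\ba_n\varphi(\bz)+\bb_n=\varphi(\bz+\log n)$. Thus $F_\bY(\bz+u)\equiv F_\bY(\bz)^{e^{-u}}$ for $u=\log n$, hence for $u=\log(n/m)$, and by continuity for all $u$. Letting $u\to\pm\infty$ shows that $0<F_\bY(\bz)<1$, so $V=-\log F_\bY$ is an exponent function.
\end{proof}

\subsection{Generalized Pareto distributions}

The GP distributions with parameters $(\bsigma,\bgamma)$ are given by
\begin{equation}\label{eq:GP}
  H(\bx)=\frac{\log G(\bx\wedge\bzero)-\log G(\bx)}{\log G(\bzero)},\qquad \bx>\bEta,
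\end{equation}
where $G$ is a GEV cdf with these parameters. If $x_j<\eta_j$ for some $j$ then $H(\bx)=0$, and at the remaining points $H$ is defined by continuity from the right. In terms of the exponent function,
\begin{equation}\label{eq:HV}
  H(\varphi(\bz))=\frac{V(\bz\wedge\bzero)-V(\bz)}{V(\bzero)},\qquad\bz\in\reals^d.
\end{equation}
We do not assume that $H$ is a cdf. This is usually deduced from the exponent measure, and here it will be part of the conclusion.

It is enough to work on $D$: \emph{if the cdf of a probability distribution on $B$ agrees with $H$ on $D$, then it equals $H$.} Indeed, for both functions the value at $\bx>\bEta$ is the limit obtained when each coordinate $x_j\ge\omega_j$ is replaced by one increasing to $\omega_j$. Both are continuous from the right at the lower boundary, and both vanish below it.

\section{Generators of extreme value distributions}
\label{sec:gen}

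We now come to the main step. A \emph{generator} is a random vector $\bU$ in $[-\infty,\infty)^d$ with $0<\Exp[e^{U_j}]<\infty$ for all $j$. It is \emph{spectral} if it takes its values in
\[
  K=\{\bs\in[-\infty,0]^d:\max\bs=0\}.
\]
The space $K$ is compact and metrizable, since $\bs\mapsto e^{\bs}$ identifies it with a closed subset of $[0,1]^d$. For $\bz\in\reals^d$ put $V_\bU(\bz)=\Exp[e^{\max(\bU-\bz)}]$, so that
\begin{equation}\label{eq:bounds}
  \max_j e^{-z_j}\Exp[e^{U_j}]\le V_\bU(\bz)\le\sum_j e^{-z_j}\Exp[e^{U_j}].
\end{equation}
Conditioning on $\bU$ gives
\begin{equation}\label{eq:UE}
  \Pr[\bU+E\le\bz]=1-\Exp[1\wedge e^{\max(\bU-\bz)}].
\end{equation}

\begin{proposition}\label{prop:gen}
\textup{(i)} If $V$ is an exponent function, then $V/V(\bzero)=V_\bS$ for a spectral generator $\bS$.
\textup{(ii)} If $\bU$ is a generator, then $V_\bU$ is an exponent function.
\end{proposition}

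\begin{proof}
(i) Let $\bY$ have cdf $e^{-V}$. By \eqref{eq:hom}, $\Pr[\max(\bY-\bz)\le u]=\exp\{-e^{-u}V(\bz)\}$, which says that $e^{\max(\bY-\bz)}$ is distributed as $V(\bz)/E$. For $0<p<1$ we have $\Exp[E^{-p}]=\Gamma(1-p)<\infty$, and so
\begin{equation}\label{eq:moment}
  \Exp[e^{p\max(\bY-\bz)}]=\Gamma(1-p)\,V(\bz)^p.
\end{equation}
Define a probability measure on $K$ by
\begin{equation}\label{eq:Qp}
  Q_p(A)=\frac{\Exp[e^{p\max\bY}\,\mathbf{1}\{p(\bY-\max\bY)\in A\}]}{\Exp[e^{p\max\bY}]}.
\end{equation}
By \eqref{eq:moment} at the points $\bz/p$ and $\bzero$,
\begin{equation}\label{eq:key}
  \int_K e^{\max(\bs-\bz)}\,Q_p(\mathrm{d}\bs)
  =\frac{\Exp[e^{\max(p\bY-\bz)}]}{\Exp[e^{p\max\bY}]}
  =\Bigl(\frac{V(\bz/p)}{V(\bzero)}\Bigr)^p .
\end{equation}
Every sequence of probability measures on a compact metric space has a weakly convergent subsequence. Hence, along some sequence $p\uparrow1$, the $Q_p$ converge to the law of a vector $\bS$ in $K$. The integrand in \eqref{eq:key} is continuous on $K$, and $V$ is continuous, so in the limit $V_\bS(\bz)=V(\bz)/V(\bzero)$ for every $\bz$. Setting $z_j=0$ and letting the other coordinates tend to infinity gives $\Exp[e^{S_j}]=\tau_j/V(\bzero)>0$, so $\bS$ is a generator.

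(ii) Clearly $V_\bU$ satisfies \eqref{eq:hom}, and it is continuous by dominated convergence. By \eqref{eq:UE} and monotone convergence,
\[
  \Pr[\bU+E\le\bz+\log n]^n=\bigl(1-\tfrac1n\Exp[n\wedge e^{\max(\bU-\bz)}]\bigr)^n\to e^{-V_\bU(\bz)} .
\]
The left side is the cdf of a maximum of $n$ independent vectors, so the limit has nonnegative increments over rectangles. By \eqref{eq:bounds}, the limit lies in $(0,1)$, tends to $0$ if some $z_j\to-\infty$, and tends to $1$ if all $z_j\to\infty$. It is therefore a cdf on $\reals^d$.
\end{proof}

\section{Representations of GP distributions}
\label{sec:rep}

We first state the three recipes of \citet{rsw2018a}. The real scale representation uses a random vector $\bR$ of the following kind.

\begin{condition}\label{cond:R}
The component $R_j$ lies in $[0,\infty)$, $[-\infty,\infty)$ or $[-\infty,0)$ when $\gamma_j$ is positive, zero or negative, respectively. The mean of $|R_j|^{1/\gamma_j}$, or of $e^{R_j/\sigma_j}$ if $\gamma_j=0$, is positive and finite.\footnote{For $\gamma_j=0$, positivity is not displayed in the condition of \citet{rsw2018a}, but is used in the text after it. It excludes $R_j\equiv-\infty$, for which the $j$-th component would never be positive.}
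\end{condition}

The $(R)$ representation is
\begin{equation}\label{eq:R}
  H_R(\bx)=\frac{\int_0^\infty\bigl\{F_\bR\bigl(t^\bgamma(\bx+\frac\bsigma\bgamma)\bigr)-F_\bR\bigl(t^\bgamma(\bx\wedge\bzero+\frac\bsigma\bgamma)\bigr)\bigr\}\diff t}{\int_0^\infty\bar F_\bR\bigl(t^\bgamma\frac\bsigma\bgamma\bigr)\diff t}.
\end{equation}
If $\gamma_j=0$, then $t^{\gamma_j}(x_j+\sigma_j/\gamma_j)$ stands for $x_j+\sigma_j\log t$, and $R_j/t^{\gamma_j}-\sigma_j/\gamma_j$ below stands for $R_j-\sigma_j\log t$. For a generator $\bU$, the $(U)$ representation is specified on $D$ by
\begin{equation}\label{eq:U}
  H_U(\varphi(\bz))=\frac{\int_0^\infty\{F_\bU(\bz+\log t)-F_\bU(\bz\wedge\bzero+\log t)\}\diff t}{\int_0^\infty\bar F_\bU(\log t)\diff t},\qquad\bz\in\reals^d.
\end{equation}
For a spectral generator $\bS$, the $(S)$ representation $H_S$ is the cdf of $\varphi(\bS+E)$, so that
\begin{equation}\label{eq:S}
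  H_S(\varphi(\bz))=\int_0^\infty F_\bS(\bz-v)\,e^{-v}\diff v.
\end{equation}

\begin{theorem}[\citealp{rsw2018a}]\label{thm:main}
Let $\bsigma>\bzero$ and $\bgamma\in\reals^d$. The functions $H$ in \eqref{eq:GP} are cdf-s, and each of the classes \eqref{eq:R}, \eqref{eq:U} and \eqref{eq:S} coincides with the class of GP distributions with parameters $(\bsigma,\bgamma)$. If $\bX$ has such a distribution, then $\Pr[X_j>0]>0$ and
\begin{equation}\label{eq:cond}
  \Pr[X_j>x\mid X_j>0]=(1+\gamma_jx/\sigma_j)^{-1/\gamma_j},\qquad 0\le x<\omega_j.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The $(S)$ class.} Let $\bS$ be a spectral generator and put $W=e^{\max(\bS-\bz)}$. As $\max\bS=0$, we have $V_\bS(\bzero)=1$ and $1\vee W=e^{\max(\bS-(\bz\wedge\bzero))}$. By \eqref{eq:UE},
\[
  H_S(\varphi(\bz))=1-\Exp[1\wedge W]=\Exp[1\vee W]-\Exp[W]=V_\bS(\bz\wedge\bzero)-V_\bS(\bz).
\]
This is \eqref{eq:HV} with $V/V(\bzero)=V_\bS$. By Proposition~\ref{prop:gen}(i) every $H$ agrees on $D$ with some $H_S$, and by Proposition~\ref{prop:gen}(ii) and Lemma~\ref{lem:scale} every $H_S$ agrees on $D$ with some $H$. Since $\varphi(\bS+E)\in B$, they agree everywhere. In particular, $H$ is a cdf.

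\emph{The $(U)$ class.} For any generator $\bU$,
\begin{equation}\label{eq:layer}
  \int_0^\infty\bar F_\bU(\bz+\log t)\diff t=\int_0^\infty\Pr[e^{\max(\bU-\bz)}>t]\diff t=V_\bU(\bz).
\end{equation}
Thus \eqref{eq:U} is \eqref{eq:HV} with the exponent function $V=V_\bU$, and so specifies a GP distribution. The choice $\bU=\bS$ gives $H_S$, so every GP distribution occurs.

\emph{The $(R)$ class.} Put $R_j=(\sigma_j/\gamma_j)e^{\gamma_jU_j}$, or $R_j=\sigma_jU_j$ if $\gamma_j=0$. The variable whose mean appears in Condition~\ref{cond:R} is then a positive multiple of $e^{U_j}$, so this is a bijection between generators and vectors satisfying that condition. It gives
\begin{equation}\label{eq:RU}
  \bR/t^\bgamma-\bsigma/\bgamma=\varphi(\bU-\log t),\qquad t>0,
\end{equation}
and hence $H_R=H_U$ on $D$. Denote the $B$-valued vector \eqref{eq:RU} by $\bxi_t$. For every $\bx$, the integrands in \eqref{eq:R} are $\Pr[\bxi_t\le\bx,\ \bxi_t\nleq\bzero]$ and $\Pr[\bxi_t\nleq\bzero]$. So $H_R$ is the cdf of a probability distribution on $B$, and equals the GP cdf everywhere.

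\emph{The margins.} Take $\bX=\varphi(\bS+E)$. Since $S_j\le0$, for $z\ge0$ we have $\Pr[X_j>\varphi_j(z)]=\Pr[E>z-S_j]=e^{-z}\Exp[e^{S_j}]>0$. Dividing by the value at $z=0$ and setting $x=\varphi_j(z)$ gives \eqref{eq:cond}.
\end{proof}

The fourth representation of \citet{rsw2018a}, called $(T)$, is the cdf $H_T$ obtained by writing the spectral generator as $\bS=\bT-\max\bT$. It gives the same class, since one may take $\bT=\bS$.

The proof also identifies $\bS$. If $\bZ=\bS+E$ then $\bS=\bZ-\max\bZ$, so $H$ determines the law of $\bS$. All subsequential limits of $Q_p$ are therefore equal, and the law of $\bS$ is the limit of \eqref{eq:Qp} as $p\uparrow1$. The next example shows how mass on the lower boundary arises in this limit.

\begin{example}
Let $Y_1,Y_2$ be independent standard Gumbel variables. Then $e^{-Y_1},e^{-Y_2}$ are standard exponential, so their minimum equals $\rho M$, where $\rho$ is their sum and $M$ is uniform on $(0,\frac12)$ and independent of $\rho$. Under the weight $e^{p\max\bY}=(\rho M)^{-p}$, the cdf of $M$ becomes $(2m)^{1-p}$. Since $|Y_1-Y_2|=\log\{(1-M)/M\}$,
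\[
  Q_p(s_1\wedge s_2\le-a)=\Bigl(\frac{2}{1+e^{a/p}}\Bigr)^{1-p},\qquad a\ge0.
\]
Each $Q_p$ is carried by finite vectors, but this probability tends to $1$ as $p\uparrow1$. By symmetry, $\bS$ equals $(0,-\infty)$ or $(-\infty,0)$, each with probability $\frac12$.
\end{example}

\section{Point processes and densities}
\label{sec:cons}

The point process and density theorems of \citet[Sections~3 and~5]{rsw2018a} now follow by routine arguments. For $\bR$ and $\bU$ linked by \eqref{eq:RU}, let $\nu(A)=\int_0^\infty\Pr[\bxi_t\in A]\diff t$ for Borel subsets $A$ of $B_0=B\setminus\{\bEta\}$. By \eqref{eq:layer}, $\nu\{\by:\by\nleq\varphi(\bz)\}=V_\bU(\bz)$.

\subsection{Point processes of extreme episodes}

Let $(\zeta_i)$ be a unit rate Poisson process on $(0,\infty)$, marked with independent copies $\bR_i$ of $\bR$. Then $P_r=\sum_i\delta_{\bR_i/\zeta_i^\bgamma-\bsigma/\bgamma}$ is a Poisson process on $B_0$ with mean measure $\nu$. Here and below, points outside $B_0$ are discarded. Coordinates of observations which fall below a finite $\eta_j$ are first moved up to $\eta_j$, so that these observations stay in the state space.

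\begin{corollary}
Let $\bX_1,\bX_2,\ldots$ be independent with cdf $F$, and suppose that $F(\ba_n\bx+\bb_n)^n\to G(\bx)$, where $\ba_n>\bzero$ and $G$ is a GEV cdf with parameters $(\bsigma,\bgamma)$. Put $\bX_{n,i}=\{\ba_n^{-1}(\bX_i-\bb_n)\}\vee\bEta$. Then $\sum_{i=1}^n\delta_{\bX_{n,i}}$ converges in distribution on $B_0$ to $P_r$, for some $\bR$ satisfying Condition~\ref{cond:R}. Conversely, every $P_r$ is such a limit, with $F=G$ and $0<G_j(b_{n,j})<1$, $G_j(b_{n,j})\to1$ for all $j$.
\end{corollary}

\begin{proof}
Let $\bU$ be any generator with $V_\bU=V$, for instance $\bS+\log V(\bzero)$, and let $\nu_n=n\Pr[\bX_{n,1}\in\cdot\,]$. Taking logarithms in the hypothesis gives $\nu_n\{\by\nleq\bx\}\to-\log G(\bx)=\nu\{\by\nleq\bx\}$ for $\bx\in D$. For $\bc\in D$,
\[
  \{\by\le\bx,\ \by\nleq\bc\}=\{\by\nleq\bx\wedge\bc\}\setminus\{\by\nleq\bx\}.
\]
So, after restriction to $\{\by\nleq\bc\}$, the distribution functions of $\nu_n$ converge on $D$ to that of $\nu$, and the restricted measures converge vaguely on $B$. A continuous $f\ge0$ with compact support in $B_0$ vanishes on $\{\by\le\bc\}$ for some $\bc\in D$. Hence
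\[
  \Exp\bigl[e^{-\sum_if(\bX_{n,i})}\bigr]
  =\Bigl(1-\frac1n\int(1-e^{-f})\diff\nu_n\Bigr)^n
  \to\exp\Bigl\{-\int(1-e^{-f})\diff\nu\Bigr\}.
\]
The limit is the Laplace functional of $P_r$, and convergence for all such $f$ is equivalent to convergence in distribution \citep[Proposition~3.19]{resnick1987}. For the converse, let $G$ have exponent function $V_\bU$, and take $\ba_n=n^\bgamma$ and $\bb_n=\varphi(\log n)$. Then $G(\ba_n\bx+\bb_n)^n=G(\bx)$ and $G_j(b_{n,j})=e^{-\tau_j/n}$.
\end{proof}

\subsection{Densities}

For $\bx\in D$ write $\bz=\varphi^{-1}(\bx)$, and let $J(\bx)=\prod_j(\sigma_j+\gamma_jx_j)^{-1}$ be the Jacobian of $\varphi^{-1}$.

\begin{corollary}
If $\bR$, $\bU$ or $\bT$ has a Lebesgue density on $\reals^d$, then so does $H_R$, $H_U$ or $H_T$, respectively. For $\bx\in D$ with $\bx\nleq\bzero$ these densities are
\begin{align*}
  h_R(\bx)&=\frac1{V_\bU(\bzero)}\int_0^\infty t^{\sum_j\gamma_j}f_\bR\bigl(t^\bgamma(\bx+\tfrac\bsigma\bgamma)\bigr)\diff t,\\
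  h_U(\bx)&=\frac{J(\bx)}{V_\bU(\bzero)}\int_0^\infty f_\bU(\bz+\log t)\diff t,\\
  h_T(\bx)&=J(\bx)\,e^{-\max\bz}\int_0^\infty t^{-1}f_\bT(\bz+\log t)\diff t,
\end{align*}
and they vanish elsewhere.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, $H_R=H_U$ is the restriction of $\nu/V_\bU(\bzero)$ to $\{\by\nleq\bzero\}$. Computing the density of $\bxi_t$ from either side of \eqref{eq:RU} and integrating over $t$ gives the first two formulas. For the third, let $g\ge0$ be measurable and put $\tilde g(\bz)=g(\bz)e^{-\max\bz}\mathbf{1}\{\max\bz>0\}$. The substitution $v=\max\bT-\log t$ gives
\[
  \Exp\int_0^\infty g(\bT-\max\bT+v)e^{-v}\diff v
  =\Exp\int_0^\infty\tilde g(\bT-\log t)\frac{\diff t}{t}
  =\int_{\reals^d}\tilde g(\bz)\int_0^\infty f_\bT(\bz+\log t)\frac{\diff t}{t}\diff\bz .
\]
This identifies the density of $\bS+E$, and it remains to apply $\varphi$.
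\end{proof}

\section{Conclusion}
\label{sec:concl}

This paper derives the representations of multivariate GP distributions from the fact that $\max(\bY-\bz)$ has a Gumbel distribution with location $\log V(\bz)$. If $e^{\max\bY}$ had a finite mean, $\bY$ itself would be a generator. Its moments are finite only for orders below one, but these suffice, because the laws $Q_p$ all live on one compact set. Beyond basic facts about cdf-s and integrals, weak compactness is the only tool in the proof of Theorem~\ref{thm:main}. The exponent measure $\nu$, the Poisson process $P_r$, and the fact that \eqref{eq:GP} defines a distribution, which precede the theorem in the original development, are here consequences of it.

The compactness of $K$ is where finite dimension enters. To treat Pareto processes with continuous paths in the same way, one would need a separate proof that the laws $Q_p$ are tight, and we have not addressed this.

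\begin{thebibliography}{99}
\small

\bibitem[de Haan(1978)]{dehaan1978}
de Haan, L. (1978). A characterization of multidimensional extreme-value distributions. \emph{Sankhy\=a A} 40, 85--88.

\bibitem[de Haan(1984)]{dehaan1984}
de Haan, L. (1984). A spectral representation for max-stable processes. \emph{Ann. Probab.} 12, 1194--1204.

\bibitem[de Haan and Resnick(1977)]{dhr1977}
de Haan, L. and S.~I. Resnick (1977). Limit theory for multivariate sample extremes. \emph{Z. Wahrsch. Verw. Gebiete} 40, 317--337.

\bibitem[Dombry et~al.(2016)]{deo2016}
Dombry, C., S. Engelke, and M. Oesting (2016). Exact simulation of max-stable processes. \emph{Biometrika} 103, 303--317.

\bibitem[Ferreira and de Haan(2014)]{fdh2014}
Ferreira, A. and L. de Haan (2014). The generalized Pareto process; with a view towards application and simulation. \emph{Bernoulli} 20, 1717--1737.

\bibitem[Herrmann et~al.(2026)]{hhms2026}
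Herrmann, K., M. Hofert, M. Mailhot, and N. Sadr (2026). Morillas-type transformations of copulas and stable tail dependence functions. arXiv:2607.19079.

\bibitem[Ledoux and Talagrand(1991)]{lt1991}
Ledoux, M. and M. Talagrand (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem[Molchanov(2008)]{molchanov2008}
Molchanov, I. (2008). Convex geometry of max-stable distributions. \emph{Extremes} 11, 235--259.

\bibitem[Pickands(1981)]{pickands1981}
Pickands, J. (1981). Multivariate extreme value distributions. \emph{Bull. Int. Statist. Inst.} 49, 859--878.

\bibitem[Resnick(1987)]{resnick1987}
Resnick, S.~I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer.

\bibitem[Ressel(2013)]{ressel2013}
Ressel, P. (2013). Homogeneous distributions and a spectral representation of classical mean values and stable tail dependence functions. \emph{J. Multivariate Anal.} 117, 246--256.

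\bibitem[Rootz\'en et~al.(2018a)]{rsw2018a}
Rootz\'en, H., J. Segers, and J.~L. Wadsworth (2018a). Multivariate peaks over thresholds models. \emph{Extremes} 21, 115--145. arXiv:1603.06619.

\bibitem[Rootz\'en et~al.(2018b)]{rsw2018b}
Rootz\'en, H., J. Segers, and J.~L. Wadsworth (2018b). Multivariate generalized Pareto distributions: parametrizations, representations, and properties. \emph{J. Multivariate Anal.} 165, 117--131. arXiv:1705.07987.

\bibitem[Rootz\'en and Tajvidi(2006)]{rt2006}
Rootz\'en, H. and N. Tajvidi (2006). Multivariate generalized Pareto distributions. \emph{Bernoulli} 12, 917--930.

\bibitem[Segers(2012)]{segers2012}
Segers, J. (2012). Max-stable models for multivariate extremes. \emph{REVSTAT} 10, 61--82.

\end{thebibliography}
\end{document}
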